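\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title[Short proofs for countable expansivity with shadowing]{Short proofs for countably and entropy expansive homeomorphisms with shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artigue, Carvalho, Cordeiro and Vieitez showed that a transitive countably expansive homeomorphism with shadowing is expansive at its transitive points. They also showed that, for surface homeomorphisms with shadowing and no wandering points, countable expansivity and entropy cw-expansivity each characterize the Anosov ones up to conjugacy. We give simpler proofs of both theorems. The first follows from one estimate on pairs of loops. For the second we replace the theory of dendritations by a direct argument, which encloses each dynamical ball in a continuum whose iterates are all small.
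\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Expansivity and shadowing together account for much of the topological behaviour of hyperbolic systems \cite{AH}. One may ask how much survives when expansivity is weakened, so that dynamical balls are only required to be countable, to have zero entropy \cite{Bowen}, or to be totally disconnected \cite{Kato}. Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} gave two answers, and the purpose of this note is to prove them more simply. Definitions are collected in Section 2.

Their first theorem holds in any compact metric space. Write $T^+$ and $T^-$ for the sets of points with dense forward and dense backward orbit, $T=T^+\cap T^-$, and $\Gamma_\eps(x)$ for the dynamical ball of radius $\eps$ about $x$.

\begin{mainthm}[\cite{ACCV}]\label{A}
Let $f$ be a transitive, countably expansive homeomorphism of a compact metric space, with the shadowing property. Then, for some $\eps>0$,
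\begin{enumerate}
\item $W^s_\eps(x)\subset W^s(x)$ whenever $x\in T^+$,
\item $W^u_\eps(x)\subset W^u(x)$ whenever $x\in T^-$,
\item $\Gamma_\eps(x)=\{x\}$ whenever $x\in T$.
\end{enumerate}
\end{mainthm}

The original proof finds a point $z$ with trivial dynamical ball through an inductive construction of a perfect set. It also imports the semi-horseshoe lemma \cite[Lemma 3.1]{Lsh}, which closes up orbit segments near a non-wandering point and produces a periodic set factoring onto a shift. That lemma is used in an argument by contradiction for (1) and (2), and in a second one for (3).

We keep two of their ideas: the point $z$, and the free concatenation of two pseudo-orbits. The saving comes from using $z$ first. When $x$ returns near $z$, so does every point that follows $x$. The two orbit segments between such returns are therefore already loops, and one estimate (Lemma \ref{loops}) gives all three items directly. No closing segment or semi-horseshoe is needed, and $z$ is simply an isolated point of a countable compact set. Conditions on pairs of chains like the one in Lemma \ref{loops} appear in Kawaguchi's characterization of entropy expansivity \cite[Theorem 1.4]{Kaw}. The whole scheme parallels the use of magic words and diamonds for finite-to-one codes \cite[Chapters 8 and 9]{LM}.

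The second theorem is about surfaces, and here the simplification is greater.

\begin{mainthm}[\cite{ACCV}]\label{B}
Let $f$ be a homeomorphism of a compact surface $S$, with the shadowing property and $\Omega(f)=S$. Each of the following conditions implies the other two:
\begin{enumerate}
\item $f$ is topologically conjugate to an Anosov diffeomorphism,
\item $f$ is countably expansive,
\item $f$ is entropy expansive and cw-expansive.
\end{enumerate}
\end{mainthm}

The proof in \cite{ACCV} passes from countable expansivity to entropy expansivity, then to asymptotic expansivity, and then to cw1-expansivity. The decisive step, from cw1-expansivity to expansivity, is quoted from Artigue \cite[Theorem 6.8.5]{Art}, where it comes at the end of a long development of continuum-wise foliations and dendritations.

We reach cw1-expansivity in one step from either (2) or (3), and we give a short proof of Artigue's theorem. It rests on a class of continua, called boxes below, which contains small neighbourhoods of every point and, at small scales, is preserved by $f$ and by intersections. A dynamical ball then lies in a decreasing intersection of continua, and this intersection is a point by cw-expansivity. We never need to know whether stable sets are locally connected, or to construct a foliation or a local product structure. The decomposition of a disc into plaques and its tree-like nature come from \cite{Art}. Boxes were suggested by the convexity of sets with connected fibres in a product of two trees, as in Guirardel \cite{Gui}.

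Apart from standard facts about continua \cite{Nadler} and surfaces, we quote only two results, both for Theorem \ref{B}.
\begin{itemize}
\item \emph{Janiszewski's theorem} (see \cite[Theorem B]{Bing}): if two continua in $\R^2$ have disconnected intersection, then the complement of their union is disconnected.
\item \emph{Hiraide's theorem} \cite{Hi1}: an expansive homeomorphism with shadowing of a closed connected surface is conjugate to a hyperbolic toral automorphism. As in \cite{ACCV}, this enters only after expansivity has been proved.
\end{itemize}

\section{Definitions and Proofs}

Throughout, $f$ is a homeomorphism of a nonempty compact metric space $(X,d)$. The sets $W^s_c(x)$, $W^u_c(x)$ and $\Gamma_c(x)$ consist of the points $y$ with
\[
d(f^k(x),f^k(y))\le c
\]
for all $k\ge0$, all $k\le 0$ and all $k\in\Z$, respectively. We write $y\in W^s(x)$ if this distance tends to $0$ as $k\to+\infty$, and $y\in W^u(x)$ if it does so as $k\to-\infty$. The non-wandering set is $\Omega(f)$.

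A set is $(n,\eta)$-\emph{separated} if any two of its points are more than $\eta$ apart at some time $0\le k<n$. A set $F$ has \emph{zero entropy} if, for each $\eta>0$, the largest size of an $(n,\eta)$-separated subset of $F$ grows subexponentially in $n$. We call $f$ \emph{expansive}, \emph{countably expansive}, \emph{entropy expansive} or \emph{cw-expansive} if, for some $c>0$, all the sets $\Gamma_c(x)$ are respectively singletons, countable, of zero entropy or totally disconnected.

A $\delta$-\emph{pseudo-orbit} is a finite or infinite sequence with $d(f(x_k),x_{k+1})<\delta$ for consecutive terms. \emph{Shadowing} means that each $\eta>0$ admits $\delta>0$ with this property: for every $\delta$-pseudo-orbit $(x_k)_{k\in\Z}$, some point $p$ satisfies $d(f^k(p),x_k)<\eta$ for all $k$.

\begin{definition}
A $\delta$-\emph{loop at} $z$ is a $\delta$-pseudo-orbit $(a_0,\dots,a_{n-1})$ such that $a_0$ and $f(a_{n-1})$ are both at distance less than $\delta/2$ from $z$.
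\end{definition}

Any concatenation of $\delta$-loops at $z$ is a $\delta$-pseudo-orbit. This gives our basic estimate, by the counting idea behind \cite[Lemma 3.1]{Lsh}.

\begin{lemma}\label{loops}
Suppose that $f$ has shadowing and that each $\Gamma_{3c}(x)$ is countable or has zero entropy. For every $\eta>0$ there is $\delta>0$ such that any two $\delta$-loops $a,b$ of equal length at the same point satisfy
\[
\max_k d(a_k,b_k)\le c\quad\Longrightarrow\quad \max_k d(a_k,b_k)\le 3\eta.
\]
\end{lemma}

\begin{proof}
We may assume $\eta\le c$. Take $\delta$ from the shadowing property, and let $n$ be the length of the loops. Each $w\in\{a,b\}^{\Z}$, read as a concatenation, is $\eta$-shadowed by a point $p_w$. All these points lie in one dynamical ball of radius $c+2\eta\le3c$. If $d(a_k,b_k)>3\eta$ for some $k$, then $p_w$ and $p_v$ are more than $\eta$ apart at time $jn+k$ whenever $w_j\ne v_j$. The ball is then uncountable, and it contains $(jn,\eta)$-separated sets of size $2^j$ for all $j\ge1$. This contradicts the hypothesis.
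\end{proof}

The loops in Theorem \ref{A} will be based at the following point.

\begin{lemma}\label{point}
If some $\Gamma_c(x)$ is countable, then $\Gamma_\eps(z)=\{z\}$ for some $z\in X$ and $0<\eps\le c$.
\end{lemma}

\begin{proof}
Let $U=\{y:\sup_{k\in\Z} d(f^k(x),f^k(y))<c\}$. Its closure is nonempty, compact and countable, so it has an isolated point $z$, which must belong to $U$. For small $\eps$ the triangle inequality gives $\Gamma_\eps(z)\subset U$, and $z$ is the only point of $U$ within $\eps$ of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $c$ so that every $\Gamma_{3c}(x)$ is countable, and take $z$ and $\eps$ from Lemma \ref{point}. Let $\eta>0$ be arbitrary and take $\delta$ from Lemma \ref{loops}.

Let $x\in T^+$ and $y\in W^s_\eps(x)$. As $f$ is a homeomorphism, every tail of the forward orbit of $x$ is dense, so $f^{n_i}(x)\to z$ for some $n_i\nearrow+\infty$. For each fixed $k\in\Z$ we have $d(f^{n_i+k}(x),f^{n_i+k}(y))\le\eps$ once $i$ is large. Hence all accumulation points of $f^{n_i}(y)$ lie in $\Gamma_\eps(z)$, that is, $f^{n_i}(y)\to z$. For large $i<j$, the orbit segments of $x$ and $y$ over the times $[n_i,n_j)$ are thus $\delta$-loops at $z$. By Lemma \ref{loops}, $d(f^k(x),f^k(y))\le3\eta$ for all $k\ge n_i$. This proves (1).

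If $x\in T^-$ and $y\in W^u_\eps(x)$, the two orbits likewise converge to $z$ along times $m_i\searrow-\infty$, and the segments over $[m_j,m_i)$ give (2). If $x\in T$ and $y\in\Gamma_\eps(x)$, both sequences are available. The segments over $[m_i,n_i)$ give $d(x,y)\le3\eta$, which proves (3).
\end{proof}

\begin{remark}
The proof uses transitivity only to place $z$ in the limit sets of $x$. Countability is essential in Lemma \ref{point}: there is a mixing, entropy expansive and cw-expansive homeomorphism with shadowing that has no trivial dynamical ball \cite[Example 4.1]{Kaw}.
\end{remark}

We now prepare the proof of Theorem \ref{B}. A \emph{continuum} is a nonempty compact connected set. Limits of continua are taken along subsequences in the Hausdorff metric, for which the continua in $X$ form a compact space. A continuum $C$ is $c$-\emph{stable} if $\diam f^k(C)\le c$ for all $k\ge0$, and \emph{stable} if $\diam f^k(C)\to0$ as $k\to+\infty$. The same conditions for $f^{-1}$ define $c$-\emph{unstable} and \emph{unstable} continua.

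\begin{definition}[\cite{Art}]
We call $f$ \emph{cw1-expansive}, with constant $c>0$, if a $c$-stable continuum and a $c$-unstable continuum never share two points.
\end{definition}

In that case a continuum that is both $c$-stable and $c$-unstable is a point. The next lemma, which goes back to Kato \cite{Kato}, needs only this consequence.

\begin{lemma}\label{kato}
Suppose that every continuum that is both $c$-stable and $c$-unstable is a point. Then the following hold for all small $r>0$.
\begin{enumerate}
\item If $C$ is a continuum and both $C$ and $f^n(C)$ have diameter at most $r$, then $\diam f^k(C)\le c$ for $0\le k\le n$.
\item Every $c$-stable continuum is stable, and every stable continuum of diameter at most $r$ is $c$-stable. The same is true of unstable continua.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(C_i,n_i)$ violates (1) for $r=1/i$. Then $C_i$ has diameter greater than $c$ in the metric $\max_{0\le k\le n_i}d(f^k(\cdot),f^k(\cdot))$. Take a closed ball in $C_i$ of radius $c/2$ for this metric, and let $C_i'$ be the component of its centre. By boundary bumping \cite[Chapter V]{Nadler},
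\[
c/2\le\max_{0\le k\le n_i}\diam f^k(C_i')\le c.
\]
If the maximum occurs at $k_i$, uniform continuity forces $k_i\to\infty$ and $n_i-k_i\to\infty$. A limit of $f^{k_i}(C_i')$ is then $c$-stable, $c$-unstable and not a point, a contradiction.

If $C$ is $c$-stable, every limit of $f^n(C)$ as $n\to+\infty$ is $c$-stable and $c$-unstable, hence a point. So $C$ is stable. The second assertion of (2) follows from (1), and the unstable case is symmetric.
\end{proof}

Both (2) and (3) of Theorem \ref{B} imply the hypothesis on dynamical balls in the next statement.

\begin{proposition}\label{cw1}
Suppose that $f$ has shadowing and $\Omega(f)=X$. If each $\Gamma_{3c}(x)$ is totally disconnected, and is countable or has zero entropy, then $f$ is cw1-expansive.
\end{proposition}

\begin{proof}
Let $x$ and $y$ belong to the intersection of a $c$-stable and a $c$-unstable continuum. Then $d(f^k(x),f^k(y))$ is at most $c$ for all $k$, and by Lemma \ref{kato} it tends to $0$ as $|k|\to\infty$. Given $\eta>0$, take $\delta$ from Lemma \ref{loops} and $m\ge1$ such that this distance is less than $\delta/2$ for $k=\pm m$. Since $z=f^{-m}(x)$ is non-wandering, there are $p$ near $z$ and $n>2m$ with
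\[
d(f^{2m}(p),f^m(x))<\delta/2\quad\text{and}\quad d(f^n(p),z)<\delta/2.
\]
Append $f^{2m}(p),\dots,f^{n-1}(p)$ to the orbit segments of $x$ and of $y$ over $[-m,m)$. This gives two $\delta$-loops at $z$, so $d(x,y)\le3\eta$. Hence $x=y$.
\end{proof}

What remains is the following result, in which shadowing plays no part.

\begin{theorem}[Artigue \cite{Art}]\label{exp}
A cw1-expansive homeomorphism $f$ of a compact surface $S$ is expansive.
\end{theorem}

We prove it after three lemmas. Neither property depends on the metric, so we take a Riemannian one. Let $c$ be a cw1-expansivity constant and let $r$ be as in Lemma \ref{kato}.

Note first that $\partial S=\emptyset$. Indeed, there is a bound $M$ on the number of disjoint arcs of diameter greater than $r$ in $\partial S$. If an arc of diameter at most $r$ is not $c$-stable, then all its late iterates have diameter greater than $r$. So among $2M+1$ disjoint small arcs in $\partial S$, at most $M$ fail to be $c$-stable, and likewise at most $M$ fail to be $c$-unstable. One of them would be both, which is impossible.

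Decreasing $r$, we may now assume that closed balls of radius at most $r/2$ are discs. Let $D_x$ be the closed ball of radius $r/2$ about $x$, and fix one such disc $D$. Call two points of $D$ equivalent if some stable continuum in $D$ contains both. This relation is transitive, since the union of two intersecting stable continua is stable. It is closed, since stable and $c$-stable mean the same for continua in $D$, and $c$-stability passes to limits. Its classes, the \emph{stable plaques} of $D$, are therefore continua. They are $c$-stable, because any two points of a plaque lie in a $c$-stable continuum. \emph{Unstable plaques} are defined in the same way. A stable and an unstable plaque share at most one point.

For $A\subset D$, let $A^s$ and $A^u$ be the unions of the stable and of the unstable plaques that meet $A$. They are compact if $A$ is compact, and continua if $A$ is a continuum. For $\sigma\in\{s,u\}$, we say that $A$ is $\sigma$-\emph{saturated} if $A^\sigma=A$.

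The first lemma is a form of the absence of stable points. This is due to Lewowicz \cite{Lew} and Hiraide \cite{Hi2} for expansive maps, and to Rodriguez Hertz \cite{RH} for cw-expansive ones. We include a version of the standard argument.

\begin{lemma}\label{reach}
Every plaque of $D$ meets $\partial D$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that the open set $G=D\setminus(\partial D)^u$ is empty. Let $y\in G$ and $y_n=f^{-n}(y)$. Then $f^n(D_{y_n})\subset D$ for all large $n$. Otherwise, for infinitely many $n$, some arc in $D\cap f^n(D_{y_n})$ joins $y$ to $\partial D$. By Lemma \ref{kato} a limit of these arcs is unstable, contrary to $y\in G$.

Let $B$ be the closed ball of radius $r/4$ about an accumulation point of the sequence $(y_n)$. For infinitely many $n$, the point $y_n$ is interior to $B$, so that $B\subset D_{y_n}$ and $f^n(B)\subset D$. By Lemma \ref{kato}, $B$ is stable. Put $N=f^n(B)$ for one such $n$. This stable continuum is a neighbourhood of $y$, and $y\in f^k(N)$ for infinitely many $k>0$. Hence $f^m(N)\subset N$ for some $m>0$, and the sets $f^{jm}(N)$ decrease to a periodic point $q$. Since $d(y,f^k(q))\le\diam f^k(N)$ for infinitely many $k>0$, the point $y$ lies on the orbit of $q$.

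Thus every point of $G$ is periodic. But $N$ contains infinitely many points of $G$, while a stable continuum contains at most one periodic point.
\end{proof}

Plane topology enters only in the next lemma. The empty set counts as connected.

\begin{lemma}\label{conn}
If each of the continua $A,B\subset D$ is $s$-saturated or $u$-saturated, then $A\cap B$ is connected.
\end{lemma}

\begin{proof}
Suppose first that both are $\sigma$-saturated, and identify $D$ with the unit disc of $\R^2$. The $\sigma$-plaque of any point of $D\setminus(A\cup B)$ avoids $A\cup B$ and reaches $\partial D$. So $\R^2\setminus(A\cup B)$ is connected, and Janiszewski's theorem shows that $A\cap B$ is connected.

This case has the following consequence.
\begin{itemize}
\item[$(*)$] If $E\subset D$ is a $\sigma$-saturated continuum, and the continuum $F\subset D$ meets every $\sigma$-plaque in a connected set, then $E\cap F$ is connected.
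\end{itemize}
Indeed, suppose that $E\cap F$ splits into disjoint nonempty compact sets $K$ and $L$. A $\sigma$-plaque meeting $E$ lies in $E$, so no $\sigma$-plaque meets both $K$ and $L$. Then the disjoint compact sets $K^\sigma$ and $L^\sigma$ split $E\cap F^\sigma$, which is connected by the first case.

Finally let $A$ be $s$-saturated and $B$ be $u$-saturated. A stable plaque $P$ meets each unstable plaque in at most one point, so $B\cap P$ is connected by $(*)$ with $\sigma=u$. Hence $A\cap B$ is connected by $(*)$ with $\sigma=s$.
\end{proof}

\begin{definition}
For a continuum $A$ with $x\in A\subset D_x$, put
\[
H_x(A)=A^s\cap A^u,
\]
using the plaques of $D_x$. We call $A$ a \emph{box at} $x$ if $H_x(A)=A$.
\end{definition}

For a linear Anosov map, small boxes are the parallelograms with stable and unstable sides, possibly degenerate. In general we need only three of their properties.

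\begin{lemma}\label{box}\leavevmode
\begin{enumerate}
\item Each $H_x(A)$ is a box at $x$, and so is the intersection of two boxes at $x$.
\item $\diam H_x(A)\to0$ as $\diam A\to0$, uniformly in $x$ and $A$.
\item There is $\rho>0$ such that, for every $x$, the image under $f$ of a box at $x$ of diameter at most $\rho$ is a box at $f(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $H_x(A)$ is a continuum by Lemma \ref{conn}. It meets the same plaques as $A$, so it is a box. If $A$ and $B$ are boxes at $x$, then
\[
A\cap B=(A^s\cap B^s)\cap(A^u\cap B^u)
\]
is a continuum by three applications of Lemma \ref{conn}. It is a box because $H_x(A\cap B)\subset H_x(A)\cap H_x(B)=A\cap B$.

(2) Otherwise there are points $w_i\in H_{x_i}(A_i)$ with $\diam A_i\to0$, $x_i\to x$ and $w_i\to w\neq x$. Both plaques of $w_i$ meet $A_i$. In the limit we obtain a $c$-stable and a $c$-unstable continuum, each containing $x$ and $w$. This contradicts cw1-expansivity.

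(3) By (2) and uniform continuity, we can choose $\rho$ so that every box $A$ at $x$ of diameter at most $\rho$ satisfies
\[
f(A)\subset D_{f(x)}\quad\text{and}\quad f^{-1}(H)\subset D_x,\quad\text{where } H=H_{f(x)}(f(A)).
\]
Let $w\in H$ and let $P$ be its stable plaque in $D_{f(x)}$. Then $P\cap H=P\cap (f(A))^u$ is connected by Lemma \ref{conn}, so it is a stable continuum joining $w$ to $f(A)$. Its preimage is a stable continuum in $D_x$ joining $f^{-1}(w)$ to $A$. Thus $f^{-1}(w)\in A^s$. In the same way $f^{-1}(w)\in A^u$, so $f^{-1}(w)\in A$. Therefore $H=f(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Take $\rho\le c$ as in Lemma \ref{box}(3). By Lemma \ref{box}(2) there is $0<\eps\le r/2$ such that, for every $x$, the closed $\eps$-ball about $x$ lies in a box $R_x$ at $x$ of diameter at most $\rho$. Items (1) and (3) of that lemma show, by induction on $n$, that
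\[
R_x\cap f(R_{f^{-1}(x)})\cap\dots\cap f^n(R_{f^{-n}(x)})
\]
is a box at $x$, for all $x$ and $n$. Use this with $f^n(x)$ and $2n$ in place of $x$ and $n$, and apply $f^{-n}$. We find that
\[
K_n=\bigcap_{|k|\le n}f^{-k}(R_{f^k(x)})
\]
is a continuum. The decreasing intersection $K=\bigcap_n K_n$ is then a continuum, and all its iterates have diameter at most $c$. So $K=\{x\}$. Since $\Gamma_\eps(x)\subset K$, the map $f$ is expansive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Condition (1) makes $f$ expansive, which gives (2) and (3). Conversely, under (2) or (3), Proposition \ref{cw1} shows that $f$ is cw1-expansive. Then $\partial S=\emptyset$, and $f$ is expansive by Theorem \ref{exp}. If $S$ is connected, Hiraide's theorem gives (1). Otherwise, apply that theorem to the return map of one component in each cycle of components, and use $f$ to carry the resulting linear structure to the other components of the cycle.
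\end{proof}

\end{document}
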